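\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rema}[thm]{Remark}
\newcommand{\pf}{\noindent{\it Proof}: }
\newcommand{\pfbox}{\hspace*{\fill}\rule{1ex}{1.4ex}\medskip}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\wt}{\mathrm{wt}\,}
\newcommand{\sew}[1]{\,\infty_{#1}\,}

\begin{document}

\begin{center}
{\LARGE\bf The supergeometric isomorphism theorem\\[4pt]
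without meromorphicity or positive energy}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\section{Introduction}

Conformal field theory, in the geometric form proposed by Segal \cite{S} and Vafa \cite{V}, attaches a multilinear operator to each surface swept out by interacting strings. Joining two surfaces corresponds to composing their operators. In genus zero, the holomorphic part of such a theory is governed by a vertex operator algebra (cf.\ \cite{Bo}, \cite{FLM}). Huang \cite{H} made this principle a theorem by identifying vertex operator algebras with certain representations of the sewing operation on spheres with tubes.

In Friedan's superconformal field theory \cite{F}, the surfaces become super-Riemann surfaces and the Virasoro algebra becomes the Neveu-Schwarz algebra. Barron announced the analogue of Huang's theorem in \cite[Theorem 7.1]{B1}. She developed the geometry in \cite{B2}, and proved the theorem in \cite{B3} assuming the convergence of a series $\Gamma$ which gives the projective factor in sewing. Her geometric objects consist of a graded module $V$ with finite-dimensional weight spaces and a map $\nu$ from superspheres with tubes to multilinear operators on $V$. There are five axioms. Those of grading, permutation and sewing say that $\nu$ respects the structure of the moduli space. The other two are of a different kind. Positive energy bounds the weights below. Supermeromorphicity requires the matrix elements of $\nu$ to be polynomial in the local coordinates and rational in the punctures, with uniformly bounded orders of poles.

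We show that these last two axioms follow from the other three. Nothing takes their place: $\nu$ is an arbitrary map of sets, and is not assumed to be holomorphic, continuous or measurable. We also remove the finite-dimensionality. Our main result, Theorem \ref{main}, is that {\it the category of pairs $(V,\nu)$ satisfying only the grading, permutation and sewing axioms is isomorphic to the category of Neveu-Schwarz vertex superalgebras on which every $L(n)$, $n>0$, is locally nilpotent}. If $V_{(0)}$ is finite-dimensional, the weights are automatically bounded below. Even the projective factor need not be prescribed. If the three axioms hold up to arbitrary invertible scalars, then $\nu$ can be rescaled so that they hold exactly, with Barron's factor $e^{-c\Gamma}$. No convergence assumption on $\Gamma$ is made. We work with free weight spaces over DeWitt's Grassmann algebra of formal sums; Remark \ref{fin} treats the smaller Grassmann algebra used in \cite{B3}.

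The closest earlier result known to us is due to Bruegmann \cite{Br} (see also \cite[Section 7.2]{HT}). He considers configurations of points in $\C$, with no local coordinates and no grading restrictions. He assumes that the operations are holomorphic, and shows that they are meromorphic if the weights are bounded below. Here holomorphy, the finiteness of the poles and the lower bounds are all conclusions.

The proof rests on two observations. First, the grading axiom applies to dilations whose ratio has a nonzero soul. Together with sewing, this forces $\nu$ to be linear on deformations of square zero, and so produces the Neveu-Schwarz operators without any differentiation. Koenigs' linearization theorem then takes us from infinitesimal to finite changes of coordinates. Second, a translation can always be sewn to a special conformal transformation. The convergence of this sewing forces a hypergeometric series in the Casimir operator of $\mathfrak{sl}_2$ to terminate, which excludes both essential singularities and negative energy. (For $\mathfrak{sl}_2$ arguments in vertex operator algebras already known to have positive energy, cf.\ \cite{DLM}.) In the opposite direction we use the formula for $\nu$ given by Huang and Barron. We prove the sewing axiom for it, including the convergence of $\Gamma$, by adapting the method of Gui \cite{G}, who controls projective factors in the nonsuper case by contour integrals of Schwarzian derivatives.

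\section{Superconformal germs and Neveu-Schwarz operators}

Let $\Lambda=\Lambda^0\oplus\Lambda^1$ be the Grassmann algebra of \cite{D} on generators $\zeta_1,\zeta_2,\dots$. Its elements are all formal sums $\sum_K c_K\zeta_K$, where $K$ runs over the finite subsets of $\Z_+$ and $c_K\in\C$. The coefficient $c_\emptyset$ is the {\it body}, and an element is invertible exactly when its body is nonzero. A {\it unit} will mean an invertible element of $\Lambda^0$.

For a complex superspace $W$, let $W_\Lambda$ be the space of formal sums $\sum_K\zeta_Kw_K$ with $w_K\in W$. A linear map $W_\Lambda\to W'_\Lambda$ always means an element of $\Hom(W,W')_\Lambda$. For finite-dimensional $W$, the module $W_\Lambda$ is free and these are all the $\Lambda$-linear maps. Setting $\zeta_j=0$ for $j>\ell$ gives $\Lambda_\ell\otimes W$, which we call {\it level} $\ell$. Statements about finiteness, convergence, holomorphy and local nilpotence are meant at each level separately. The coefficients of a superanalytic function are required to have a common domain, and we describe domains by their bodies.

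\begin{lem}\label{grass}
Let $W$ be a complex superspace.

{\rm (a)} For $x\in W_\Lambda$, we have $\zeta_jx=0$ if and only if $x\in\zeta_jW_\Lambda$. If this holds for all $j$, then $x=0$.

{\rm (b)} If $x_j\in W_\Lambda$ satisfy $\zeta_ix_j+\zeta_jx_i=0$ for all $i,j$, then $x_j=\zeta_jx$ for a unique $x$.

{\rm (c)} Every $\Lambda^0$-linear map $\lambda:\Lambda^1\to W_\Lambda$ has the form $\beta\mapsto\beta x$.
\end{lem}

\pf Part (a) is clear. In (b), the case $i=j$ gives $x_j=\zeta_jy_j$. Then $\zeta_i\zeta_j(y_j-y_i)=0$, so the coefficient of $\zeta_K$ in $y_j$ is the same for all $j\notin K$. Take it as the coefficient of $\zeta_K$ in $x$. In (c), we have $\gamma\alpha\lambda(\beta)=\lambda(\gamma\alpha\beta)=-\gamma\beta\lambda(\alpha)$ for odd $\alpha,\beta,\gamma$. Hence $\alpha\lambda(\beta)=-\beta\lambda(\alpha)$ by (a). Now (b) gives $\lambda(\zeta_j)=\zeta_jx$, and $\zeta_j(\lambda(\beta)-\beta x)=0$ for all $j$. \pfbox

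Put $D=\partial_\theta+\theta\partial_z$. A {\it germ} will be an invertible germ $(z,\theta)\mapsto(\tilde z,\tilde\theta)$ which is superconformal, i.e., $D\tilde z=\tilde\theta D\tilde\theta$. A {\it vector field} will be an even superconformal vector field. Locally it has the form
\[
\xi=\sum_{n\in\Z}A_n\cL_n+\sum_{r\in\Z+\frac12}M_r\cG_r,\qquad
\cL_n=z^{n+1}\partial_z+\tfrac{n+1}2z^n\theta\partial_\theta,\quad
\cG_r=z^{r+\frac12}(\partial_\theta-\theta\partial_z),
\]
with $A_n\in\Lambda^0$ and $M_r\in\Lambda^1$. Its {\it components} are $A=\sum A_nz^{n+1}$ and $M=\sum M_rz^{r+1/2}$. We write $\xi_d$ for the term with index, or {\it degree}, $d\in\frac12\Z$. The time-one flow of $\xi$ is $\exp\xi$, the generator of $h^{-1}\exp(s\xi)h$ is $h^*\xi$, and $h_*=(h^{-1})^*$.

For a unit $a$, let $\delta_a(z,\theta)=(a^2z,a\theta)$. Then $\delta_a^*$ multiplies $\xi_d$ by $a^{2d}$. For $p=(z_0,\theta_0)$, let $T_p=\exp(z_0\cL_{-1}+\theta_0\cG_{-1/2})$, and abbreviate $T_{(z_0,0)}$ to $T_{z_0}$. Let $\cN_+$ be the group of germs fixing $0$ with $D\tilde\theta(0)=1$. Its conjugate by $I(z,\theta)=(1/z,i\theta/z)$ is a group $\cN_-$ of germs at $\infty$, which contains the translations. Let $\fn_+$ consist of the vector fields of positive degrees convergent near $0$, and $\fn_-$ of those of negative degrees convergent near $\infty$. Each element of $\cN_\pm$ is the exponential of a unique formal vector field with degrees of the corresponding sign. Each germ fixing $0$ is uniquely $f\delta_a$ with $f\in\cN_+$ (see \cite[Section 2]{B1} and \cite{B2}). As in \cite{B2} and \cite{B3}, we keep $a$ as a parameter instead of choosing a branch of the square root of $a^2$.

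\begin{lem}\label{koenigs}
Let $\delta=\delta_2$ in the case of $\cN_+$ and $\delta=\delta_{1/2}$ in the case of $\cN_-$. For each $f\in\cN_\pm$ there is $h\in\cN_\pm$ with $f\delta=h^{-1}\delta h$.
\end{lem}

\pf The two cases are conjugate by $I$, so take $f\in\cN_+$. By Koenigs' theorem \cite[Section 8]{M}, a holomorphic germ $4z+O(z^2)$ is conjugate to $4z$ by a germ tangent to the identity. We may therefore assume that the body of $f$ is the identity and that $f$ is defined on a disc $\Delta$.

Suppose $f\equiv\exp\xi$ modulo terms of order greater than $k$ in the $\zeta_j$, where $\xi\in\fn_+$ has order $k$. Put $\eta_d=-\xi_d/(1-4^{-d})$. Then $\eta$ converges on $\Delta$. Conjugating $f\delta_2$ by $\exp\eta$ replaces $\xi$ by $\xi+\eta-\delta_{2*}\eta=0$. Repeat this for $k=1,2,\dots$. All the maps are defined on $\Delta$, and each coefficient of their product changes only finitely often. \pfbox

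Let $V=\coprod_{k\in\frac12\Z}V_{(k)}$ be a nonzero complex superspace graded by {\it weight}, with no restriction on the weights or dimensions. Let $\bar V=\prod_kV_{(k)}$, with projections $P_k$. A vector of $\bar V_\Lambda$ is {\it bounded below} if, at each level, its components of sufficiently negative weight vanish. Let $L(0)$ be the grading operator. Suppose that even operators $L(n)$ and odd operators $G(r)$ on $V_\Lambda$ satisfy the Neveu-Schwarz relations with central charge $c\in\Lambda^0$:
\begin{equation}\label{ns}
\begin{gathered}
{}[L(m),L(n)]=(m-n)L(m+n)+\tfrac c{12}(m^3-m)\delta_{m+n,0},\\
[L(n),G(r)]=(\tfrac n2-r)G(n+r),\qquad
[G(r),G(s)]=2L(r+s)+\tfrac c3(r^2-\tfrac14)\delta_{r+s,0}.
\end{gathered}
\end{equation}
We call this representation {\it integrable} if every $L(n)$ with $n>0$ is locally nilpotent.

\begin{lem}\label{locfin}
In an integrable representation, at each level, every vector generates a finite-dimensional space under the $L(n)$ and $G(r)$ with $n,r>0$.
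\end{lem}

\pf Since $L(1)$ is locally nilpotent, $((\mathrm{ad}\,L(1))^kB)v=0$ for large $k$, for any operator $B$ and vector $v$. Taking $B=L(2)$ and $B=G(\frac32)$ shows that all but finitely many of the given operators kill $v$. Order a Poincar\'e-Birkhoff-Witt basis with those of high degree on the right. By local nilpotence, only finitely many ordered monomials are nonzero on $v$. \pfbox

For such a representation put
\[
X(\xi)=\sum A_nL(n)+\sum M_rG(r),\qquad U(\exp\xi)=e^{X(\xi)}\ \text{ on }\cN_\pm,\qquad U(\delta_a)=a^{2L(0)}.
\]
By the Campbell-Baker-Hausdorff formula, $U$ extends multiplicatively to the germs fixing $0$, acting on $V_\Lambda$, and to the germs fixing $\infty$, acting on vectors bounded below. A germ $\chi$ at $0$ for which $p=\chi(0)$ has zero body is $T_ph$ with $h(0)=0$. We set $U(\chi)=U(T_p)U(h)$, which again acts on $V_\Lambda$.

We shall use the transformation law of the super stress-energy tensor (cf.\ \cite{F}). For $\chi=(\tilde z,\tilde\theta)$ as above and $\xi$ meromorphic at $0$, it reads
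\begin{equation}\label{conj}
U(\chi)^{-1}X(\xi)U(\chi)=X(\chi^*\xi)+c\,\mathrm{Res}_{z=0}\,\sigma(\chi,\xi),
\end{equation}
where, if $A$ and $M$ are the components of $\chi^*\xi$,
\begin{equation}\label{schw}
\sigma(\chi,\xi)=-\frac16\,\partial_\theta\left((A+2\theta M)\left(\frac{D^4\tilde\theta}{D\tilde\theta}-2\frac{D^3\tilde\theta\,D^2\tilde\theta}{(D\tilde\theta)^2}\right)\right).
\end{equation}
To first order in $\chi$ this is (\ref{ns}), and the chain rule for the super-Schwarzian derivative makes it compatible with composition. The residue vanishes if $\xi$ is regular at $0$. Likewise $U(g)^{-1}X(\xi)U(g)=X(g^*\xi)$ if $g\in\cN_-$ and $\xi$ has no terms of positive degree.

\section{Superspheres with tubes and the uniformization of a sewing}

We recall the moduli spaces of \cite{B1} and \cite{B2}, using the inverses of the local coordinates. Let $\PP$ be the super-Riemann sphere. An element of $SK(n)$ is the equivalence class of a supersphere $S$ together with germs $\phi_0:(\PP,\infty)\to S$ and $\phi_1,\dots,\phi_n:(\PP,0)\to S$. Their centers, the {\it punctures}, have distinct bodies. By the uniformization theorem \cite{CR}, we can take $S=\PP$ and $\phi_0\in\cN_-$. This {\it normal form}, written $(\phi_0;\phi_1,\dots,\phi_n)$, is unique up to a simultaneous translation. The group $S_n$ permutes $\phi_1,\dots,\phi_n$.

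Let $Q_1=(\phi_0;\phi_1,\dots,\phi_m)$ and $Q_2=(\psi_0;\psi_1,\dots,\psi_n)$. Suppose that, for some $r>0$, the germs $\phi_i$ and $\psi_0$ extend to embeddings of neighborhoods of $\{|z|\le r\}$ and $\{|z|\ge r\}$ whose images contain no other punctures. The {\it sewing} $Q_1\sew iQ_2\in SK(m+n-1)$ is obtained by removing the images of these two discs and identifying $\phi_i(p)$ with $\psi_0(p)$ near $|z|=r$. The incoming punctures of $Q_2$ take the $i$-th place in the ordering. We omit $i$ when $m=1$.

Let $\zero=(\id;\,)\in SK(0)$. Put $[h]=(\id;h)$ for $h$ fixing $0$, and $[g]=(g^{-1};\id)$ for $g$ fixing $\infty$. The two notations agree on dilations, and $[T_p]=(\id;T_p)$. For $z_j\in\Lambda^0$ with distinct bodies, put $P(z_1,\dots,z_n)=(\id;T_{z_1},\dots,T_{z_n})$. The following rules are immediate from the definition.

\medskip
(S1) $[g]\sew{}Q$ is always defined, and replaces $\phi_0$ by $\phi_0g^{-1}$. Also $Q\sew i[h]$ is always defined, and replaces $\phi_i$ by $\phi_ih$. The latter holds as well for $h=T_p$ when $p$ has zero body.

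(S2) $Q\sew i\zero$ is always defined, and forgets the $i$-th puncture.

(S3) If $|w_k|<|z_j-z_i|$ for all $k$ and all $j\ne i$, then
\[
P(z_1,\dots,z_m)\sew iP(w_1,\dots,w_n)=P(z_1,\dots,z_{i-1},z_i+w_1,\dots,z_i+w_n,z_{i+1},\dots,z_m).
\]

To study a general sewing, let $f$ be an embedding of $\{|z|<r+2\varepsilon\}$ which fixes $0$ and omits $\infty$. Let $g\in\cN_-$ be such that $g^{-1}$ is an embedding of $\{|z|>r-2\varepsilon\}$ which omits $0$. Put $g_s=\delta_sg\delta_s^{-1}$ for $s\in\C^\times$, and $g_0=\id$. Then $g_s^{-1}$ is a holomorphic family of embeddings of $\{|z|>r-\varepsilon\}$ for $|s|<\rho$, where $\rho^2=(r-\varepsilon)/(r-2\varepsilon)>1$.

\begin{prop}\label{unif}
For $|s|<\rho$ there are unique superconformal embeddings
\[
F_s:\PP\setminus f(\{|z|\le r-\varepsilon\})\to\PP,\qquad
H_s:\PP\setminus g_s^{-1}(\{|z|\ge r+\varepsilon\})\to\PP
\]
such that $F_s\in\cN_-$, $H_s(0)=0$ and $H_s=F_sfg_s$, and which identify the surface glued by $fg_s$ with $\PP$. They are holomorphic in $s$, with $F_0=\id$ and $H_0=f$.
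\end{prop}

\pf Uniqueness holds because an automorphism of $\PP$ lying in $\cN_-$ is a translation. The bodies of the glued surfaces form a proper holomorphic family of Riemann spheres, which is locally trivial by \cite{FG}. Hence their normalized uniformizations are holomorphic in $s$. They lift to superconformal maps, and the gluing equation fixes the sign of the odd coordinate of $H_s$.

Suppose the equation has been solved below order $k$ in the $\zeta_j$. The error of order $k$ is a vector field on the image of the gluing annulus, holomorphic in $s$. The Cauchy integral splits each of its components into a function holomorphic on the outer domain, including $\infty$, and a function holomorphic on the inner domain and vanishing at $0$. Both are holomorphic in $s$. Correcting $F_s$ and $H_s$ by the resulting vector fields removes the error and preserves the domains and normalizations. Induction on $k$ completes the proof. \pfbox

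\section{Supergeometric and superalgebraic vertex superalgebras}

Let $V'=\coprod_kV_{(k)}^*$, where $V_{(k)}^*$ is the full dual space. Let $\mathcal{SF}_V(n)$ be the even part of $\Hom(V^{\otimes n},\bar V)_\Lambda$. The group $S_n$ acts on it with the usual signs. Writing $\circ_i$ for substitution in the $i$-th argument, define the {\it $t$-contraction}
\[
(B*_iB')_t=\sum_{k\in\frac12\Z}t^{2k}\,B\circ_iP_kB'.
\]
If all its matrix elements between $V'$ and tensor powers of $V$ converge absolutely at $t=1$, we say that the contraction converges and denote the sum by $B*_iB'$. We write $B\sim B'$ if $B=\kappa B'$ for a unit $\kappa$. If $B'$ has nonzero body, it has an invertible matrix element, so $\kappa$ is unique.

For $Q_1,Q_2$ in normal form, write $\phi_i=T_pf$ with $f(0)=0$, and put $g=\psi_0^{-1}$. Barron's formal series $\Gamma(t)$ is the central term which arises when $U(f)t^{2L(0)}U(g)$ is reordered with the raising operators on the left \cite[Proposition 3.2]{B1}. (Her variable $t$ is our $t^2$.) Equivalently,
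\begin{equation}\label{gamma}
e^{c\Gamma(t)}=\langle\one',U(f)t^{2L(0)}U(g)\one\rangle
\end{equation}
in the universal Neveu-Schwarz vacuum module of any central charge $c$, where $\one'$ is dual to the vacuum $\one$. In particular, $\Gamma=0$ if $f$ is a dilation or $g=\id$. Proposition \ref{direct} will show that $\Gamma(1)$ converges whenever the sewing is defined.

\begin{defn}\label{geo}{\rm
A {\it supergeometric vertex superalgebra} with central charge $c\in\Lambda^0$ is a graded superspace $V\neq0$ with maps of sets $\nu:SK(n)\to\mathcal{SF}_V(n)$, $n\ge0$, satisfying:

(1) {\it Grading axiom}: $\nu([\delta_a])=a^{2L(0)}$ for every unit $a$.

(2) {\it Permutation axiom}: $\nu$ commutes with the action of $S_n$.

(3) {\it Sewing axiom}: if $Q_1\sew iQ_2$ is defined, then $\nu(Q_1)*_i\nu(Q_2)$ converges and
\[
\nu(Q_1\sew iQ_2)=e^{-c\Gamma(1)}\,\nu(Q_1)*_i\nu(Q_2).
\]
We call $(V,\nu)$ {\it projective} if the contractions in (3) converge and each of the identities in (1)--(3) holds with $\sim$ in place of equality. No central charge is then specified.}
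\end{defn}

These are axioms (2), (4) and (5) of \cite[Definition 5.1]{B1}. The exponent in the grading axiom has the opposite sign there because the local coordinate of $[\delta_a]$ is $\delta_a^{-1}$. A morphism is an even weight-preserving linear map which intertwines the maps $\nu$. We denote the category by $\mathbf{SG}(c)$.

\begin{defn}\label{alg}{\rm
A {\it Neveu-Schwarz vertex superalgebra} with central charge $c$ is a graded superspace $V\ne0$ with an even $Y\in\Hom(V\otimes V,V[[x,x^{-1}]])_\Lambda$, an even vector $\one\in(V_{(0)})_\Lambda$ and an odd vector $\tau\in(V_{(3/2)})_\Lambda$, subject to the following conditions. At each level, $Y$ and $\one$ define a vertex superalgebra. The modes of $Y(\tau,x)=\sum_rG(r)x^{-r-3/2}$ generate a representation (\ref{ns}) in which $L(0)$ is the grading operator. Finally, $Y(L(-1)v,x)=\partial_xY(v,x)$.}
\end{defn}

Let $\mathbf{SV}(c)$ be the category of integrable Neveu-Schwarz vertex superalgebras. Its morphisms are the even linear maps preserving weights, $Y$, $\one$ and $\tau$. If the weights are bounded below, integrability is automatic. If the weight spaces are also finite-dimensional, we recover the vertex operator superalgebras of \cite[Definition 6.2]{B1} that are free over $\Lambda$. By \cite[Proposition 6.3]{B1}, it makes no difference whether odd formal variables are included.

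\section{The sewing axiom for an integrable vertex superalgebra}

Fix an object of $\mathbf{SV}(c)$, and work at a fixed level. By locality and the creation property, $Y(v_1,z_1)\cdots Y(v_n,z_n)\one$ becomes a power series after multiplication by some $\prod_{i<j}(z_i-z_j)^N$. It therefore defines a function $\mu^Y(z_1,\dots,z_n)(v_1\otimes\dots\otimes v_n)$ which is rational in each weight and bounded below uniformly in $z$. We use the following standard forms of commutativity, associativity and the Jacobi identity (cf.\ \cite{FHL}, \cite{K}, \cite{Br}). They need no grading restrictions.

\medskip
(V1) The function $\mu^Y$ is invariant under permutations. Moreover $\partial_{z_j}\mu^Y=\mu^Y\circ_jL(-1)$ and $a^{2L(0)}\mu^Y(z)=\mu^Y(a^2z)\circ(a^{2L(0)})^{\otimes n}$.

(V2) The series $(\mu^Y(z_1,\dots,z_{m-1},0)*_m\mu^Y(w))_t$ is the Laurent expansion at $t=0$ of
\[
\mu^Y(z_1,\dots,z_{m-1},t^2w_1,\dots,t^2w_n)\circ(1^{\otimes(m-1)}\otimes(t^{2L(0)})^{\otimes n}).
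\]

(V3) If $\xi$ has rational components with poles only at the $z_j$ and $\infty$, then
\[
X(\xi)\mu^Y(z)=\sum_j\mu^Y(z)\circ_jX(T_{z_j}^*\xi),
\]
where the vector fields are expanded at $\infty$ on the left and at $0$ on the right.

\medskip
For $Q$ in normal form, write $\phi_j=T_{z_j}\chi_j$, where $z_j\in\C$ is the body of the $j$-th puncture. Following \cite{H} and \cite{B1}, set
\begin{equation}\label{nuY}
\nu^Y(Q)=U(\phi_0)^{-1}\mu^Y(z_1,\dots,z_n)\circ(U(\chi_1)\otimes\dots\otimes U(\chi_n)).
\end{equation}
This is unchanged by a simultaneous translation, by (V1) and by (V3) in degrees $-1$ and $-\frac12$. By Lemma \ref{locfin}, each matrix element is a finite sum and is holomorphic in any holomorphic family of superspheres.

Let a dot denote the derivative in the parameter of such a family. Differentiating (\ref{nuY}), and using (V1) and (\ref{conj}), we obtain
\begin{equation}\label{var}
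\dot\nu^Y=-X(\phi_0^{-1}\dot\phi_0)\,\nu^Y+\sum_{j\ge1}\nu^Y\circ_jX(\phi_j^{-1}\dot\phi_j).
\end{equation}
Now let $\xi$ be as in (V3), and suppose either that $\phi_0=\id$ or that $\xi\in\fn_-$ at $\infty$. Then (V3) and (\ref{conj}) give
\begin{equation}\label{ward}
X(\phi_0^*\xi)\,\nu^Y=\sum_{j\ge1}\nu^Y\circ_jX(\phi_j^*\xi)+c\sum_{j\ge1}\mathrm{Res}_{z=0}\,\sigma(\chi_j,T_{z_j}^*\xi)\;\nu^Y.
\end{equation}

\begin{prop}\label{direct}
Whenever $Q_1\sew iQ_2$ is defined, $\Gamma(t)$ converges in a disc of radius greater than $1$. The pair $(V,\nu^Y)$ belongs to $\mathbf{SG}(c)$.
\end{prop}

\pf The grading and permutation axioms are clear, so we may take $i=m$. After translating $Q_1$ and $Q_2$, the maps $f=\phi_m$ and $g=\psi_0^{-1}$ satisfy the hypotheses of Proposition \ref{unif}. Put
\[
R_s=(F_s\phi_0;F_s\phi_1,\dots,F_s\phi_{m-1},H_s),\qquad Q'=(\id;\psi_1,\dots,\psi_n).
\]

{\it Step 1. We show that $\Gamma$ converges for $|s|<\rho$ and that, as power series in $s$,}
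\begin{equation}\label{stepA}
\nu^Y(Q_1)\circ_mU(g_s)=e^{c\Gamma(s)}\nu^Y(R_s).
\end{equation}
Let $\xi_s=\dot F_sF_s^{-1}$ and $\eta_s=g_s^{-1}\dot g_s$. Differentiating $H_s=F_sfg_s$ gives
\begin{equation}\label{split}
H_s^{-1}\dot H_s=H_s^*\xi_s+\eta_s.
\end{equation}
Each Taylor coefficient of $\eta_s$ at $s=0$ is homogeneous, and so is a Laurent monomial. By (\ref{split}), each Taylor coefficient of $\xi_s$ therefore continues meromorphically to the inner domain, with a pole only at $0$. It is holomorphic on the outer domain and lies in $\fn_-$ at $\infty$. Thus (\ref{ward}) applies to it on $R_s$, and only the last puncture contributes a residue. The sum of these residues, weighted by the corresponding powers of $s$, is the Taylor series of
\[
\gamma(s)=\frac1{2\pi i}\oint_{g_s^{-1}(|z|=r)}\sigma(H_s,\xi_s)\,dz.
\]
By Proposition \ref{unif} and (\ref{schw}), the function $\gamma$ is holomorphic on the whole disc $|s|<\rho$.

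Equations (\ref{var}), (\ref{ward}) and (\ref{split}) now give
\[
\partial_s\nu^Y(R_s)=\nu^Y(R_s)\circ_mX(\eta_s)-c\gamma(s)\nu^Y(R_s)
\]
as power series. Let $\tilde\Gamma$ be the primitive of $\gamma$ vanishing at $0$. Both $e^{c\tilde\Gamma}\nu^Y(R_s)$ and $\nu^Y(Q_1)\circ_mU(g_s)$ solve $\dot B=B\circ_mX(\eta_s)$ with $B(0)=\nu^Y(Q_1)$. This equation determines the Taylor coefficients recursively, so the two series are equal. The function $\tilde\Gamma$ depends only on $f$ and $g$. Taking $Q_1=[f]$ in the vacuum module and comparing with (\ref{gamma}) gives $\tilde\Gamma=\Gamma$.

\smallskip
{\it Step 2. Let $R=(\phi_0;\phi_1,\dots,\phi_{m-1},h)$ be any element in normal form with $h(0)=0$. We show that $(\nu^Y(R)*_m\nu^Y(Q'))_t$ is the Laurent expansion at $t=0$ of}
\begin{equation}\label{stepB}
\nu^Y(\phi_0;\phi_1,\dots,\phi_{m-1},h\delta_t\psi_1,\dots,h\delta_t\psi_n).
\end{equation}
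If $\psi_k=T_{q_k}h_k$ with $h_k(0)=0$, then $h\delta_t\psi_k=(hT_{\delta_tq_k})\delta_th_k$, and the first factor is holomorphic at $t=0$. The bodies of any two of the last $n$ punctures differ by $t^2$ times an invertible function. Hence each matrix element of (\ref{stepB}) has at most a pole at $t=0$, of order bounded independently of $R$.

By (V1) we can absorb a dilation into $Q'$, and so assume $h\in\cN_+$. Replace $h$ by $h^u=\delta_u^{-1}h\delta_u$, a holomorphic family with $h^0=\id$ and $h^1=h$. The Taylor coefficients in $u$ of $\eta^u=(h^u)^{-1}\partial_uh^u$ are polynomial vector fields. Both Laurent series have coefficients holomorphic in $u$, and both satisfy
\[
\partial_uB=\sum_{k=1}^nB\circ_{m-1+k}X((\delta_t\psi_k)^*\eta^u)
\]
as power series in $u$. For (\ref{stepB}) this is (\ref{var}). For the contraction, use (\ref{var}) on $R$, then the identity $X(\eta)t^{2L(0)}=t^{2L(0)}X(\delta_t^*\eta)$, and then (\ref{ward}) on $Q'$, where all residues vanish. The two series agree at $u=0$ by (V2). They therefore agree to all orders in $u$, and hence at $u=1$.

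\smallskip
{\it Step 3.} Since $t^{2L(0)}\nu^Y(Q_2)=U(g_t)t^{2L(0)}\nu^Y(Q')$, the series $(\nu^Y(Q_1)*_m\nu^Y(Q_2))_t$ is obtained by putting $s=t$ in $\nu^Y(Q_1)\circ_mU(g_s)t^{2L(0)}\nu^Y(Q')$. By Steps 1 and 2, this double series is the expansion at $(0,0)$ of $e^{c\Gamma(s)}\nu^Y(R_{s,t})$, where
\[
R_{s,t}=(F_s\phi_0;F_s\phi_1,\dots,F_s\phi_{m-1},H_s\delta_t\psi_1,\dots,H_s\delta_t\psi_n).
\]
By Proposition \ref{unif}, $R_{t,t}=Q_1\sew m([\delta_t]\sew{}Q_2)$, and this is a holomorphic family on $0<|t|<\rho$. The Laurent expansion of $e^{c\Gamma(t)}\nu^Y(R_{t,t})$ thus converges absolutely at $t=1$ to the value required by the sewing axiom. \pfbox

\section{The Neveu-Schwarz algebra and positive energy from sewing}

In this section and the next, $(V,\nu)$ is projective in the sense of Definition \ref{geo}. We write $\nu(h)$ for $\nu([h])$. Since $\nu(h)*\nu(h^{-1})\sim1$, this operator has nonzero body.

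Put $\one=\nu(\zero)$. It has nonzero body because $P(1,0)\sew1\zero=[\id]$. It is homogeneous because $[\delta_2]\sew{}\zero=\zero$ gives $4^{L(0)}\one\sim\one$. A shift of the grading does not affect the projective axioms, so we arrange that $\one$ has weight $0$.

For $B\in\mathcal{SF}_V(1)$, let $B^d$ be the part which lowers weights by $d$. Fix homogeneous $e\in V$ and $e'\in V'$ with $\langle e',e\rangle=1$, and put $\pi(B)=\langle e',Be\rangle$. Call a vector field {\it infinitesimal} if all its coefficients lie in $\zeta_j\Lambda$ for some one $j$.

\begin{lem}\label{inf}
There are unique operators $L(n)$, $n\ne0$, and $G(r)$, lowering weights by $n$ and $r$, such that $\nu(\exp\xi)\sim1+X(\xi)$ for every infinitesimal $\xi\in\fn_\pm+\Lambda^0\cL_0$.
\end{lem}

\pf Fix $j$ and a sign. Let $\xi\in\fn_\pm$ have coefficients in $\zeta_j\Lambda$, and write $E(\xi)=\nu(\exp\xi)$. On such vector fields $\exp$ is additive, so $E(\xi)*E(\eta)\sim E(\xi+\eta)$.

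Let $\epsilon=\zeta_j\zeta_k$. Since $\epsilon\xi=0$, the dilation $\delta_{1+\epsilon}$ commutes with $\exp\xi$. The grading and sewing axioms give a unit $\kappa$ with
\[
(1+2d\epsilon-\kappa)E(\xi)^d=0\qquad\text{for all }d.
\]
Choose $d_0$ such that $E(\xi)^{d_0}$ has nonzero body. Then $\kappa=1+2d_0\epsilon$, and $\epsilon E(\xi)^d=0$ for $d\ne d_0$. As $k$ is arbitrary, Lemma \ref{grass}(a) shows that $E(\xi)$ is homogeneous modulo $\zeta_j$. Modulo $\zeta_j$ we therefore have $E(\delta_2^*\xi)\sim E(\xi)$, and hence
\[
E(\delta_2^*\xi-\xi)\sim E(\xi)*E(-\xi)\sim1.
\]
The map $\delta_2^*-1$ is surjective on our vector fields, because division of the degree $d$ term by $4^d-1$ preserves convergence. Thus every $E(\xi)$ is a scalar modulo $\zeta_j$, and
\[
Z(\xi)=E(\xi)/\pi(E(\xi))-1
\]
is divisible by $\zeta_j$. Since $\zeta_j^2=0$ and $\pi(Z(\xi))=0$, we obtain the exact identities
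\begin{equation}\label{additive}
Z(\xi+\eta)=Z(\xi)+Z(\eta),\qquad Z(\delta_a^*\xi)^d=a^{2d}Z(\xi)^d.
\end{equation}

An additive map is $\mathbb Q$-linear, and $4^d\in\mathbb Q$. So $Z(\cdot)^d$ vanishes on the image of $\delta_2^*-4^d$. This image contains every $\xi$ under consideration with $\xi_d=0$. It follows that $Z(\xi)^d=Z(\xi_d)$ for all $d$. For $d\ne0$, every unit has the form $a^{2d}$, and every element of $\Lambda^0$ is a difference of units. Hence (\ref{additive}) shows that $Z$ is $\Lambda^0$-linear in each degree.

It remains to compare different $j$; note that the definition of $Z(\xi)$ does not involve $j$. The operators $x_j=Z(\zeta_j\cG_r)$ satisfy
\[
\zeta_k\zeta_ix_j=Z(\zeta_k\zeta_i\zeta_j\cG_r)=-\zeta_k\zeta_jx_i.
\]
By Lemma \ref{grass}(a) and (b), $x_j=\zeta_jG(r)$ for a unique $G(r)$. By Lemma \ref{grass}(c), $Z(\beta\zeta_j\cL_n)=\beta y_j$ for all odd $\beta$. Then $\zeta_iy_j=-\zeta_jy_i$, so $y_j=\zeta_jL(n)$ for a unique $L(n)$. Thus $Z=X$. The terms of degree $0$ are supplied by the grading axiom. \pfbox

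\begin{lem}\label{relations}
These operators satisfy {\rm(\ref{ns})} for some $c\in\Lambda^0$, and $L(\pm1)\one=0$.
\end{lem}

\pf For $\epsilon=\zeta_i\zeta_j$ we have $[\exp\epsilon\cL_{\pm1}]\sew{}\zero=\zero$. Hence $(1+\epsilon L(\pm1))\one\sim\one$, and comparing weights gives $L(\pm1)\one=0$.

Let $k$ be a superconformal automorphism of $\{0<|z|<\infty\}$ whose body is the identity. Gluing $\{|z|<\infty\}$ to $\{|z|>0\}$ by $k$ defines an element $[k]\in SK(1)$. This extends our notation, and $[k]\sew{}[k']=[kk']$. If $\xi$ and $\eta$ are monomial vector fields with coefficients in $\zeta_i\Lambda$ and $\zeta_j\Lambda$, then $\exp\xi\,\exp\eta=\exp\eta\,\exp\xi\,\exp[\eta,\xi]$. By Lemma \ref{inf}, $[X(\xi),X(\eta)]-X([\eta,\xi])$ is a scalar.

Cancel the coefficients of $\xi$ and $\eta$ by applying Lemma \ref{grass}(a) to operators modulo scalars. We find that (\ref{ns}) holds up to scalar terms, which can occur only in weight $0$. The usual computation with the Jacobi identity gives $b,c\in\Lambda^0$ such that the scalar in $[L(n),L(-n)]$ is $\frac c{12}(n^3-n)+2bn$. The Jacobi identity for $L(-2r),G(r),G(r)$ then shows that the scalar in $[G(r),G(-r)]$ is $\frac c3(r^2-\frac14)+2b$. Applying $[L(1),L(-1)]$ to $\one$ gives $b=0$. \pfbox

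For $h\in\cN_\pm$ and $\epsilon=\zeta_i\zeta_j$, we have $\delta_{1+\epsilon}h=h\exp(2\epsilon h^*\cL_0)$ and $h\delta_{1+\epsilon}=\exp(2\epsilon h_*\cL_0)h$. These imply
\begin{align}
L(0)\nu(h)-\nu(h)X(h^*\cL_0)&\in\Lambda^0\,\nu(h),\label{left}\\
\nu(h)L(0)-X(h_*\cL_0)\nu(h)&\in\Lambda^0\,\nu(h),\label{right}
\end{align}
each whenever the matrix elements of the product in it are finite sums. Indeed, let $B$ be either left side. By Lemma \ref{inf}, $\epsilon B$ is a scalar multiple of $\nu(h)$. Choose an invertible matrix element of $\nu(h)$, and let $\beta$ be the ratio to it of the same matrix element of $B$. Then $\epsilon(B-\beta\nu(h))=0$ for all $i,j$, so $B=\beta\nu(h)$.

\begin{lem}\label{flows}
For $n\ne0$ and $A\in\C$, we have $\nu(\exp A\cL_n)\sim e^{AL(n)}$.
\end{lem}

\pf Put $f_A=\exp A\cL_n$ and $\Phi=\nu(f_1)$. For $t\in\C^\times$,
\[
\Phi(t):=\sum_dt^{2d}\Phi^d\sim\nu(\delta_t^{-1}f_1\delta_t)=\nu(f_{t^{2n}}).
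\]
By the sewing axiom, $\Psi(t)=\Phi(t)*\nu(f_{-1})$ converges for every $t\ne0$. Its matrix elements are Laurent series in $t$, so they are continuous. Also $\Psi(1)\sim1$, and $\Psi(t)\sim\Phi(u)$ whenever $u^{2n}=t^{2n}-1\neq0$. Letting $t\to1$, we find that
\[
\Phi(u)/\pi(\Phi)=\Psi(t)/\pi(\Psi(t))\longrightarrow1\qquad\text{as }u^{2n}\to0.
\]
Thus, after rescaling $\Phi$, we have $\Phi^0=1$ and $\Phi^d=0$ for $d/n<0$.

Since $f_1^*\cL_0=\cL_0-n\cL_n$, relation (\ref{left}) reads $-d\Phi^d+n\Phi^{d-n}L(n)=\beta\Phi^d$. The case $d=0$ gives $\beta=0$, and the recursion then gives $\Phi=e^{L(n)}$. Conjugation by dilations gives the result for all $A$. \pfbox

\begin{prop}\label{bounded}
{\rm (a)} Every vector $\nu(Q)(v_1\otimes\dots\otimes v_n)$ is bounded below. In particular, the Neveu-Schwarz representation on $V_\Lambda$ is integrable.

{\rm (b)} If $\dim V_{(0)}<\infty$, then $V_{(k)}=0$ for all sufficiently negative $k$.
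\end{prop}

\pf Work in the complex vector space $W=\Lambda_\ell\otimes V$. We shall use the following fact twice. If $\sum_j|w'(x_j)|<\infty$ for every linear functional $w'$ on a vector space, then the $x_j$ span a finite-dimensional subspace. Otherwise, some functional would equal $1$ on an infinite independent subsequence.

The Casimir operator $C=L(0)^2-L(0)-L(-1)L(1)$ commutes with $L(0)$ and $L(\pm1)$. For $v\in W_{(k)}$, put $x_j=L(-1)^jL(1)^jv/j!^2$. Then
\begin{equation}\label{hyper}
x_{j+1}=\frac{\lambda_j-C}{(j+1)^2}\,x_j,\qquad\lambda_j=(k-j)(k-j-1).
\end{equation}
By (S1), the sewing $[\exp A\cL_{-1}]\sew{}[\exp\cL_1]$ is defined for every $A\in\C$. By Lemma \ref{flows}, $\sum_jA^jw'(x_j)$ therefore converges absolutely for all $A$ and all $w'\in W_{(k)}^*$. So the $x_j$ span a finite-dimensional space, and this space is stable under $C$ by (\ref{hyper}). On it, the operators in (\ref{hyper}) tend to the identity. Hence $\|x_{j+1}\|\ge\frac12\|x_j\|$ for large $j$, in any norm. Convergence at $A=2$ now forces $x_j=0$ for large $j$. In other words, a finite product of the operators $\lambda_j-C$ kills $v$.

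Thus $W$ is the direct sum of the generalized eigenspaces $W^\lambda$ of $C$. For $k<0$, every eigenvalue of $C$ on $W_{(k)}$ is real and at least $k(k-1)$. This has two consequences.

(i) The weights of each $W^\lambda$ are bounded below.

(ii) $L(-1)$ is injective on $W_{(k)}$ for $k<0$, since $L(1)L(-1)=k(k+1)-C$ is invertible there.

Let $y=\nu(Q)(v_1\otimes\dots\otimes v_n)$ and $k\in\{0,\frac12\}$. The sewing $[\exp\cL_{-1}]\sew{}Q$ is defined. So the vectors $L(-1)^jP_{k-j}y$, $j\ge0$, span a finite-dimensional space, which lies in the sum of finitely many $W^\lambda$. By (ii), the vectors $P_{k-j}y$ lie in the same sum. By (i), they vanish for large $j$. This proves the first assertion of (a), and integrability follows from Lemma \ref{flows}.

For (b), take $\ell=0$. By (ii), every eigenvalue of $C$ in a negative integral weight also occurs in $V_{(0)}$. There are only finitely many such eigenvalues, so the integral weights are bounded below by (i). Since $G(-\frac12)^2=L(-1)$, the operator $G(-\frac12)$ is injective in negative weights. Hence the remaining weights are bounded below too. \pfbox

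\begin{prop}\label{coords}
For every $f\in\cN_\pm$, we have $\nu(f)\sim U(f)$.
\end{prop}

\pf Let $h\in\cN_+$. By Proposition \ref{bounded} and Lemma \ref{locfin}, relation (\ref{left}) applies and $B=\nu(h)U(h)^{-1}$ is defined. By (\ref{conj}), $[L(0),B]$ is a scalar multiple of $B$. Since $B$ has nonzero body, it is homogeneous. Thus $\nu(h)=BU(h)$ and $U(\delta)B\sim BU(\delta)$, with $\delta$ as in Lemma \ref{koenigs}. The same holds for $h^{-1}$, so all the following matrix products are finite sums:
\[
\nu(h^{-1}\delta h)\sim\nu(h^{-1})U(\delta)BU(h)\sim\nu(h^{-1})BU(\delta)U(h)\sim U(h)^{-1}U(\delta)U(h).
\]
By Lemma \ref{koenigs}, every $f\delta$ has the form $h^{-1}\delta h$. Hence $\nu(f)\sim U(f)$.

For $h\in\cN_-$, Proposition \ref{bounded}(a) shows that (\ref{right}) applies and that $B=U(h)^{-1}\nu(h)$ is defined. Again $B$ is homogeneous, and
\[
\nu(h\delta h^{-1})\sim U(h)U(\delta)B\nu(h^{-1})\sim U(h)U(\delta)U(h)^{-1}.
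\]
Lemma \ref{koenigs} finishes the proof as before. \pfbox

\section{The vertex operators of a supergeometric vertex superalgebra}

\begin{prop}\label{converse}
Let $(V,\nu)$ be projective, graded so that $\one=\nu(\zero)$ has weight $0$. There is a unique integrable Neveu-Schwarz vertex superalgebra $(V,Y,\one,\tau)$ such that $\nu(Q)\sim\nu^Y(Q)$ for every $Q$.
\end{prop}

\pf {\it Step 1: Normalization.} By (S2), there is a unique $\mu(z)\sim\nu(P(z))$ with $\mu(z)(\one^{\otimes n})=\one$. Evaluation on vacuum vectors shows that the scalars in the projective axioms are now equal to $1$. Thus $\mu$ is invariant under permutations and satisfies the dilation rule in (V1). Under the hypothesis of (S3), it also satisfies
\begin{equation}\label{assoc}
\mu(z)*_i\mu(w)=\mu(z_1,\dots,z_{i-1},z_i+w_1,\dots,z_i+w_n,z_{i+1},\dots,z_m).
\end{equation}
For a single point, $\mu(z)=e^{zL(-1)}$ by Proposition \ref{coords}.

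\smallskip
{\it Step 2: The fields.} Put $Y(u,z)v=\mu(z,0)(u\otimes v)$. For homogeneous $u$ and $v$, the dilation rule gives
\[
P_kY(u,z)v=z^{k-\wt u-\wt v}\,P_kY(u,1)v.
\]
The dilation $\delta_{-1}$ shows that this vanishes unless the exponent is an integer. By Proposition \ref{bounded}(a), only finitely many negative powers occur at each level. So $Y(u,x)=\sum_nu_nx^{-n-1}$ is a field.

By (\ref{assoc}), $Y(\one,x)=1$ and $Y(u,x)\one=e^{xL(-1)}u$. For $\epsilon=\zeta_i\zeta_j$, it also gives
\[
(1+\epsilon L(-1))\mu(z,0)=\mu(z+\epsilon,\epsilon)=\mu(z+\epsilon,0)\circ_2(1+\epsilon L(-1)).
\]
Hence $[L(-1),Y(u,x)]=\partial_xY(u,x)$.

\smallskip
{\it Step 3: Locality.} Work at a fixed level. Take homogeneous $u,v,w$ and a functional $v'$ on a weight space. For $z\in\C\setminus\{0,1\}$, put $y(z)=\langle v',\mu(z,1,0)(u\otimes v\otimes w)\rangle$. By (\ref{assoc}) and permutation invariance, $y$ is the sum of the Laurent series
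\[
\begin{array}{ll}
\langle v',Y(u,z)Y(v,1)w\rangle&\text{for }|z|>1,\\[2pt]
\pm\langle v',Y(v,1)Y(u,z)w\rangle&\text{for }0<|z|<1,\\[2pt]
\langle v',Y(Y(u,z-1)v,1)w\rangle&\text{for }0<|z-1|<1,
\end{array}
\]
where the sign is $-$ exactly when $u$ and $v$ are both odd.

To cross the unit circle, write $\mu(z,1,0)(u\otimes v\otimes w)=e^{L(-1)/2}q(z)$, where
\[
q(z)=\bigl(\mu(z-\tfrac12,0)*_2\mu(\tfrac12,-\tfrac12)\bigr)(u\otimes v\otimes w),\qquad|z-\tfrac12|>\tfrac12.
\]
The matrix elements of $q$ are convergent Laurent series in $z-\frac12$. Each $q(z)$ is bounded below, so one bound serves for uncountably many $z$. By the identity theorem it serves for all $z$. Thus $y$ is a finite sum of matrix elements of $q$, and is holomorphic for $|z-\frac12|>\frac12$.

It follows that $y$ is holomorphic on $\C\setminus\{0,1\}$. Choose $N\ge0$ with $u_nv=0$ for $n\ge N$. By the third expansion, $(z-1)^Ny(z)$ is holomorphic on $\C^\times$. Its Laurent expansions inside and outside the unit circle therefore coincide. By homogeneity,
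\[
(x_1-x_2)^N[Y(u,x_1),Y(v,x_2)]=0.
\]
Together with Step 2, these are the vacuum, translation and locality axioms of a vertex superalgebra. They imply the Jacobi identity and $Y(L(-1)v,x)=\partial_xY(v,x)$ (see \cite[Chapter 4]{K}).

\smallskip
{\it Step 4: The Neveu-Schwarz element.} Put $\tau=G(-\frac32)\one$, and fix $w\in\C^\times$. The sewing
\[
Q=P(w,0)\sew1\bigl([\exp\zeta_j\cG_{-3/2}]\sew{}\zero\bigr)
\]
is defined, and $\nu(Q)\sim1+\zeta_jY(\tau,w)$. Let $\xi=\zeta_j(z-w)^{-1}(\partial_\theta-\theta\partial_z)$. Away from $w$, the sewn surface is uniformized by $\exp(-\xi)$. Hence $Q=(\exp(-\xi);\exp(-\xi))$.

The expansions of $\xi$ at $\infty$ and at $0$ are
\[
\xi^{(\infty)}=\zeta_j\sum_{r\le-3/2}w^{-r-3/2}\cG_r,\qquad\xi^{(0)}=-\zeta_j\sum_{r\ge-1/2}w^{-r-3/2}\cG_r.
\]
Split off the translation term of $\xi^{(0)}$. Then (S1) and Lemma \ref{inf} give $\nu(Q)\sim1+X(\xi^{(\infty)})-X(\xi^{(0)})$. In both expressions for $\nu(Q)$ the weight-preserving part is $1$, so they are equal. As $j$ is arbitrary, $Y(\tau,x)=\sum_rG(r)x^{-r-3/2}$. By Lemma \ref{relations} and Proposition \ref{bounded}, $(V,Y,\one,\tau)$ is an integrable Neveu-Schwarz vertex superalgebra.

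\smallskip
{\it Step 5: Recovery of $\nu$.} Both $\mu$ and $\mu^Y$ satisfy (\ref{assoc}), the latter by Proposition \ref{direct}. They agree for $n\le2$. Given $n\ge3$ distinct complex points, order them so that $z_1,z_2$ is a closest pair, and let $z_*$ be its midpoint. By the parallelogram law, $|z_j-z_*|\ge\frac{\sqrt3}2|z_1-z_2|$ for $j\ge3$. Hence (\ref{assoc}) applies and gives
\[
\mu(z_1,\dots,z_n)=\mu(z_*,z_3,\dots,z_n)*_1\mu(z_1-z_*,z_2-z_*).
\]
By induction, $\mu=\mu^Y$ at complex points.

By (S1), every $Q$ is obtained from such a $P(z)$ by sewing an element of $\cN_-$ at the outgoing puncture, and by sewing translations with zero body, elements of $\cN_+$ and dilations at the incoming ones. Proposition \ref{coords} and (\ref{nuY}) now give $\nu(Q)\sim\nu^Y(Q)$. Finally, $Y$ is forced by the normalization in Step 1, and $\tau$ by the uniqueness in Lemma \ref{inf}. \pfbox

\section{The isomorphism between the supergeometric and superalgebraic categories}

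We can now prove the main result.

\begin{thm}\label{main}
{\rm (a)} For every $c\in\Lambda^0$, and in particular for every $c\in\C$, the functor
\[
\mathbf{SV}(c)\to\mathbf{SG}(c),\qquad(V,Y,\one,\tau)\mapsto(V,\nu^Y),
\]
which is the identity on morphisms, is an isomorphism of categories.

{\rm (b)} Every projective $(V,\nu)$ becomes an object of $\mathbf{SG}(c)$, for a unique $c\in\Lambda^0$, after a shift of the grading and multiplication of each $\nu(Q)$ by a unit.
\end{thm}

\pf Part (b) follows from Propositions \ref{converse} and \ref{direct}, once we know from (a) that $c$ is the central charge of the operators in Lemma \ref{inf}.

The functor in (a) is well defined by Proposition \ref{direct} and formula (\ref{nuY}). We recover the algebra from $\nu^Y$ by
\[
\one=\nu^Y(\zero),\qquad Y(\cdot,z)=\nu^Y(P(z,0)),\qquad\one+\zeta_j\tau=\nu^Y([\exp\zeta_j\cG_{-3/2}]\sew{}\zero).
\]
So the functor is injective on objects, and a linear map intertwines the maps $\nu^Y$ exactly when it preserves $Y$, $\one$ and $\tau$.

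It remains to prove surjectivity. Let $(V,\nu)\in\mathbf{SG}(c)$. The exact axioms give $a^{2L(0)}\nu(\zero)=\nu(\zero)$, so no shift of the grading is needed. Proposition \ref{converse} gives an algebra, of some central charge $c'$, with $\nu(Q)=\kappa(Q)\nu^Y(Q)$ for units $\kappa(Q)$. Each $\nu^Y(Q)$ has nonzero body, as one sees on vacuum vectors. Comparing the two sewing identities therefore gives
\begin{equation}\label{kappa}
\kappa(Q_1\sew iQ_2)=\kappa(Q_1)\kappa(Q_2)e^{(c'-c)\Gamma(1)}.
\end{equation}

We have $\kappa=1$ on $\zero$ and on dilations. On the germs fixing $\infty$, we have $\Gamma=0$, so $\kappa$ is a character. By Lemma \ref{koenigs} it is trivial on $\cN_-$. Now sew $\zero$ into every incoming puncture of an arbitrary $Q$. Again $\Gamma=0$ at each step, and so
\[
\kappa(Q)=\kappa([\phi_0^{-1}]\sew{}\zero)=1.
\]
Thus $\nu=\nu^Y$. For $Q_1=[\exp\cL_2]$ and $Q_2=[\exp A\cL_{-2}]$ with $A\in\C$ small, (\ref{gamma}) gives $\Gamma(1)=A/2+O(A^2)$. Then (\ref{kappa}) forces $c'=c$. \pfbox

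\begin{cor}
Suppose that the weight spaces of $V$ are finite-dimensional, and that $\nu$ is any map satisfying the grading, permutation and sewing axioms. Then $(V,\nu)$ also satisfies the positive energy and supermeromorphicity axioms of {\rm\cite{B1}} and {\rm\cite{B3}}. The category of such pairs with central charge $c$ is isomorphic to the category of $N=1$ Neveu-Schwarz vertex operator superalgebras with central charge $c$ and free weight spaces over $\Lambda$, with or without odd formal variables.
\end{cor}

\pf Positive energy is Proposition \ref{bounded}(b), and the isomorphism is a restriction of Theorem \ref{main}(a). Write $\phi_j=T_{(z_j,\theta_j)}h_j$, where now $z_j\in\Lambda^0$ and $h_j(0)=0$. By (V1), formula (\ref{nuY}) becomes
\[
\nu(Q)=U(\phi_0)^{-1}\mu^Y(z_1,\dots,z_n)\circ\bigotimes_je^{\theta_jG(-1/2)}U(h_j).
\]
Since the weights are bounded below, all sums in a matrix element are finite uniformly in the level. A matrix element is thus a polynomial in the $z_j$, the $\theta_j$, the coordinate parameters and the inverses of the dilation parameters, divided by powers of the $z_i-z_j$. The power of $z_i-z_j$ is bounded in terms of the weights of $v_i$ and $v_j$ alone. Finally, $(z_i-z_j)^{-N}$ is a polynomial divided by $(z_i-z_j-\theta_i\theta_j)^{N+1}$. This is the required supermeromorphicity, with its bound on the poles. \pfbox

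\begin{rema}{\rm
The remaining hypotheses are needed. Tensoring $(V,\nu^Y)$ with a matrix algebra, whose elements are multiplied in the order of the punctures, preserves grading and sewing but violates the permutation axiom. For the universal vacuum algebra with $c=0$, the complex conjugate of $\nu^Y$ satisfies the permutation and sewing axioms but is not holomorphic. For the same algebra, evaluating $\nu^Y$ on the body of $Q$ shows that it is not enough to impose the grading axiom for complex $a$ only. Our proof uses the soul of $a$ in an essential way, and we make no corresponding claim for Huang's moduli space of spheres over $\C$. Lastly, the tensor product of an indefinite even lattice vertex algebra with the associated free fermions is integrable but not bounded below. So Proposition \ref{bounded}(b) fails without a finiteness hypothesis, while Theorem \ref{main} still applies.}
\end{rema}

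\begin{rema}\label{fin}{\rm
In \cite{B3} the infinite Grassmann algebra is $\Lambda_{\rm fin}=\bigcup_\ell\Lambda_\ell$. Our proofs apply unchanged to a map $\nu$ given only on superspheres over $\Lambda_{\rm fin}$, since each auxiliary supersphere then involves only finitely many generators. Such a $\nu$ is therefore the restriction of a unique $\nu^Y$. Suppose that the weight spaces are finite-dimensional and that the matrix elements of $\nu$ lie in $\Lambda_{\rm fin}$. Then $Y$, $\one$ and every $\zeta_j\tau$ are defined over $\Lambda_{\rm fin}$. With this convention, all that remains of the two omitted axioms is the requirement that the single vector $\tau$ be defined over $\Lambda_{\rm fin}$.

That requirement is not automatic. The element $x=\sum_{k\ge1}\zeta_1\zeta_2\cdots\zeta_{2k}$ satisfies $x^2=0$, and $\alpha x\in\Lambda_{\rm fin}$ for every odd $\alpha\in\Lambda_{\rm fin}$. Take a complex Neveu-Schwarz vertex operator superalgebra with an even derivation $J$ that kills the Virasoro element but not $\tau$, such as the $N=2$ vacuum algebra. Then $\tau+xJ\tau$ is a Neveu-Schwarz element which is not defined over $\Lambda_{\rm fin}$. The associated map $\nu^Y$ is nevertheless defined over $\Lambda_{\rm fin}$, because each $G(r)$ enters (\ref{nuY}) with an odd coefficient.}
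\end{rema}

\end{document}
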